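# Higher commutators and supernilpotence in racks and quandles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonatto and Stanovský described the binary centralizer relation of a rack by relative displacement groups, and proved that a rack is nilpotent exactly when its displacement group is. We extend the first result to Bulatov's centralizer relations of all arities, and give a closed formula for the binary commutator of an arbitrary rack. It follows that nilpotence and supernilpotence coincide for all racks, finite or infinite, and we compute the supernilpotence class exactly. We also determine all possible joint values of the nilpotence invariants, and of the solvability invariants, of a rack and its displacement group.

## 1. Introduction

### Definitions

A *left quasigroup* $(Q,*,\backslash)$ has bijective left translations $L_a(x)=a*x$, with $a\backslash x=L_a^{-1}(x)$. It is a *rack* if every $L_a$ is an automorphism, and a *quandle* if also $a*a=a$. It is *faithful* if $a\mapsto L_a$ is injective, *involutory* if all $L_a^2=1$, and *latin* if its right translations are bijective.

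Put $\Gamma=\langle L_a:a\in Q\rangle$, and call $Q$ *connected* if $\Gamma$ is transitive. For a congruence $\alpha$, let $\mathrm{Dis}_\alpha$ be the normal closure in $\Gamma$ of $\{L_aL_b^{-1}:a\,\alpha\,b\}$. The *displacement group* is $G=\mathrm{Dis}(Q)=\mathrm{Dis}_{1_Q}$. For a permutation group $H$, we write $H_a$ for a stabilizer and $\mathcal O_H$ for the orbit equivalence. We call $H$ *semiregular* if all $H_a$ are trivial. Its lower central series is $H=\gamma_1H\ge\gamma_2H\ge\cdots$.

A left quasigroup is *LT* if each term operation has the form
$$L_{s_1(x_{i_1})}^{\pm1}\cdots L_{s_{r-1}(x_{i_{r-1}})}^{\pm1}\big(s_r(x_{i_r})\big)$$
with unary terms $s_j$. Racks are LT [BS]. So, more generally, are *semimedial* left quasigroups, those satisfying $(x*x)*(y*z)=(x*y)*(x*z)$ [B1].

We use Bulatov's higher commutator [Bu, AM] in its cube formulation (see [M]). Let $\alpha_1,\dots,\alpha_m$ be congruences, $m\ge2$, and put $\Omega=\{1,\dots,m\}$. A *cube* is a map from the subsets of $\Omega$ to $Q$. We omit braces around singletons in unions and differences. For $a\,\alpha_i\,b$, the *basic cube* $x_i(a,b)$ has value $a$ at $V$ if $i\notin V$, and value $b$ otherwise. Let $M$ be the algebra generated by the basic cubes under pointwise operations.

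For a congruence $\delta$, the relation $C(\alpha_1,\dots,\alpha_m;\delta)$ means that every $x\in M$ has the following property:

> if $x(V)\;\delta\;x(V\cup m)$ for all $V\subsetneq\Omega\setminus m$, then the same holds for $V=\Omega\setminus m$.

The commutator $[\alpha_1,\dots,\alpha_m]$ is the least such $\delta$. It is monotone in each argument, and for $m=2$ it is the commutator of [BS]. Put
$$\theta_0=\psi_0=1_Q,\qquad\theta_{k+1}=[\theta_k,1_Q],\qquad\psi_{k+1}=[\psi_k,\psi_k].$$
We study five invariants of $Q$.

* The *nilpotence length* $n$ is the least $k$ with $\theta_k=0_Q$.
* The *solvability length* $\ell$ is the least $k$ with $\psi_k=0_Q$.
* The *supernilpotence class* $s$ is the least $k\ge1$ for which $Q$ is *$k$-supernilpotent*, that is, the $(k+1)$-ary commutator $[1_Q,\dots,1_Q]$ is $0_Q$.
* The nilpotence class of $G$ is $c$ and its derived length is $d$. Both are $0$ if $G=1$.

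We call $Q$ nilpotent, solvable or supernilpotent if $n$, $\ell$ or $s$, respectively, exists. (The "nilpotent quandles" of Darné, studied further in [IY], form a smaller class, defined by nilpotence of $\Gamma$.)

### Previous results

Bonatto and Stanovský [BS] proved the following.

1. In an LT left quasigroup, $C(\alpha,\beta;0_Q)$ holds if and only if $[\mathrm{Dis}_\alpha,\mathrm{Dis}_\beta]=1$ and $\alpha$-related points have equal stabilizers in $\mathrm{Dis}_\beta$ (Theorem 1.1, Lemma 5.1). They obtain an explicit formula for $[\alpha,\beta]$ for quandles all of whose quotients are faithful (Proposition 5.5).
2. A rack is nilpotent, respectively solvable, if and only if $G$ is (Theorem 1.2). More precisely, by Lemmas 6.1 and 6.2,
$$n-1\le c\le2n-1,\qquad \ell-1\le d\le2\ell-1\qquad(|Q|>1).\tag{1}$$
They give examples of equality at length $2$.
3. Finite nilpotent *latin* quandles are supernilpotent. This follows from their prime decomposition (Theorem 1.4) and the theory of finite Mal'cev algebras.

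Bonatto extended the equivalences in item 2 to semimedial left quasigroups [B1, Proposition 3.4], and studied nilpotent left quasigroups with a Mal'cev term in [B2]. I know of no earlier description of the higher commutators of racks. Racks need not have a Mal'cev term, so the Mal'cev theory does not apply to them in general.

### New results

Given $\alpha_1,\dots,\alpha_m$, define normal subgroups $D_S$ of $\Gamma$ for $S\subseteq\Omega$ by
$$D_\emptyset=\Gamma,\qquad D_{\{i\}}=\mathrm{Dis}_{\alpha_i},\qquad D_S=\prod_{\emptyset\ne T\subsetneq S}[D_T,D_{S\setminus T}]\quad(|S|\ge2).$$

**Theorem A.** *Let $Q$ be an LT left quasigroup. Then $C(\alpha_1,\dots,\alpha_m;\delta)$ holds if and only if both of the following hold:*

* *(a) $ga\;\delta\;a$ for all $g\in D_\Omega$ and $a\in Q$;*
* *(b) whenever $i<m$, $g\in D_{\Omega\setminus i}$ and $a\,\alpha_i\,b$, the relation $ga\;\delta\;a$ implies $gb\;\delta\;b$.*

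The case $m=2$, $\delta=0_Q$ gives the first main theorem of [BS].

**Theorem B.** *Let $Q$ be a rack.*

1. *If $\alpha_1=\dots=\alpha_{m-1}=\alpha$, then the $[\alpha_1,\dots,\alpha_m]$-class of $a$ is its orbit under*
$$H(a)=D_\Omega\,\big\langle (D_{\Omega\setminus1})_b:\ b\,\alpha\,a\big\rangle .$$
*In particular, for any $\alpha,\beta$, the $[\alpha,\beta]$-class of $a$ is its orbit under*
$$[\mathrm{Dis}_\alpha,\mathrm{Dis}_\beta]\,\big\langle(\mathrm{Dis}_\beta)_b:\ b\,\alpha\,a\big\rangle.$$
2. *For arbitrary $\alpha_i$, we have $\mathcal O_{D_\Omega}\le[\alpha_1,\dots,\alpha_m]$, with equality if $Q/\mathcal O_{D_\Omega}$ is faithful.*

**Theorem C.** *An LT left quasigroup is $k$-supernilpotent if and only if $\gamma_{k+1}G=1$ and $\gamma_kG$ is semiregular. Consequently, for every rack, and more generally every semimedial left quasigroup,*
$$Q\text{ is supernilpotent}\iff \mathrm{Dis}(Q)\text{ is nilpotent}\iff Q\text{ is nilpotent}.$$

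This strengthens the nilpotence part of item 2 and removes every hypothesis from item 3.

**Theorem D.** *Consider racks with more than one element.*

1. *The triples $(n,c,s)$ of nilpotent racks are exactly $(1,0,1)$, $(1,1,1)$, and those with*
$$n,s\ge2,\qquad n-1\le c\le2n-1,\qquad s\in\{c,c+1\}.$$
2. *The triples of connected nilpotent quandles are exactly those with $1\le n\le c=s\le2n-1$.*
3. *The pairs $(\ell,d)$ of solvable racks are exactly those with $\ell\ge1$ and $\ell-1\le d\le2\ell-1$.*

*Every listed value is attained by a finite quandle, which is connected in case 2.*

Thus $s\le2n$ for all racks, and this is optimal for each $n\ge2$. All four bounds in (1) are optimal at every length. As an application, Section 6 shows that a Bruck loop of odd order and nilpotence class $n\ge1$ has supernilpotence class exactly $2n-1$.

The groups of cubes in Section 2 are a multi-indexed form of the Host–Kra cube groups [HK]. The difference operators are those of Leibman's theory of polynomial maps [L]. We prove everything we need about both.

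## 2. Proof of Theorem A

**Lemma 1.** *If $T\subseteq S$, then $D_S\le D_T$. For all $S$ and $T$, we have $[D_S,D_T]\le D_{S\cup T}$.*

*Proof.* We show $D_S\le D_{S\setminus i}$ for $i\in S$ by induction on $|S|$. The case $|S|=1$ is clear. Otherwise consider a factor $[D_T,D_{S\setminus T}]$ of $D_S$, where by symmetry $i\in T$. If $T=\{i\}$, the factor lies in $D_{S\setminus i}$ by normality. If not, it lies in $[D_{T\setminus i},D_{S\setminus T}]\le D_{S\setminus i}$ by induction.

The second assertion follows from normality if one of the sets contains the other. Otherwise $[D_S,D_T]\le[D_{S\setminus T},D_T]\le D_{S\cup T}$. ∎

For $I\subseteq\Omega$, the maps from subsets of $I$ to $\Gamma$ form a group under pointwise multiplication. For $S\subseteq I$ and $g\in\Gamma$, let $g^{(S)}$ be the map with value $g$ at $V\supseteq S$ and value $1$ elsewhere. Then
$$[g^{(S)},h^{(T)}]=[g,h]^{(S\cup T)}.\tag{2}$$
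For disjoint $I,J\subseteq\Omega$, put
$$K(I,J)=\langle g^{(S)}:\ S\subseteq I,\ g\in D_{S\cup J}\rangle.$$
By Lemma 1, its elements take values in $D_J$. For $j\in I$, define
$$(\partial_ju)(V)=u(V)^{-1}u(V\cup j)\qquad(V\subseteq I\setminus j).$$

**Lemma 2.** $\partial_jK(I,J)\subseteq K(I\setminus j,J\cup j)$.

*Proof.* Let $A=K(I\setminus j,J)$ and $B=K(I\setminus j,J\cup j)$. By Lemma 1 and (2), $B$ is a normal subgroup of $A$. Hence
$$\{(u_0,u_1)\in A\times A:\ u_0^{-1}u_1\in B\}$$
is a group. Identify $u$ with the pair $(u_0,u_1)$, where $u_0(V)=u(V)$ and $u_1(V)=u(V\cup j)$. A generator $g^{(S)}$ of $K(I,J)$ becomes $(g^{(S)},g^{(S)})$ if $j\notin S$, and $(1,g^{(S\setminus j)})$ if $j\in S$. Both pairs lie in the displayed group. ∎

For $T\subseteq I$, let $\partial_T$ be the composite of the $\partial_j$, $j\in T$, in a fixed order. For $U\subseteq I\setminus T$, the element $(\partial_Tu)(U)$ is a product of the elements $u(U\cup V)^{\pm1}$, with each $V\subseteq T$ occurring exactly once. This gives:

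> **(∗)** If a subgroup $H\le\Gamma$ contains $u(U\cup V)$ for all $V\subsetneq T$, then $u(U\cup T)\in H$ if and only if $(\partial_Tu)(U)\in H$.

**Necessity of (a) and (b).** Maps from subsets of $\Omega$ to $\Gamma$ act pointwise on cubes. Those that map $M$ onto itself form a group $P$. Left translation by the basic cube $x_i(a,b)$ belongs to $P$ and equals
$$L_a^{(\emptyset)}\,(L_a^{-1}L_b)^{(\{i\})}.\tag{3}$$
Taking $a=b$ shows that $g^{(\emptyset)}\in P$ for all $g\in\Gamma$. Taking products and conjugates, we get $g^{(\{i\})}\in P$ for all $g\in D_{\{i\}}$. By (2) and induction, $g^{(S)}\in P$ for all $S$ and all $g\in D_S$.

For $g\in D_\Omega$, apply the centralizer condition to $g^{(\Omega)}x_1(a,a)\in M$. This gives (a).

For $i<m$ and $g\in D_{\Omega\setminus i}$, take $x=g^{(\Omega\setminus i)}x_i(a,b)\in M$. The pair $(x(V),x(V\cup m))$ equals $(a,ga)$ at $V=\Omega\setminus\{i,m\}$ and $(b,gb)$ at $V=\Omega\setminus m$. At every other $V\subseteq\Omega\setminus m$ its entries are equal. This gives (b).

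**Sufficiency.** Assume (a) and (b). Put $I=\Omega\setminus m$, and let $\Gamma[a]=\{g\in\Gamma:ga\;\delta\;a\}$. This is a subgroup, since $\Gamma$ acts on $Q/\delta$. It contains $D_\Omega$ by (a).

Let $x\in M$. Unary terms send basic cubes to basic cubes. So the LT property and (3) give $x=gy$, where $g\in K(\Omega,\emptyset)$ and $y=x_i(a,b)$ is basic. Put $h=\partial_mg\in K(I,\{m\})$. For $V\subseteq I$, the relation $x(V)\;\delta\;x(V\cup m)$ is equivalent to
$$y(V)\;\delta\;h(V)\,y(V\cup m).\tag{4}$$
We assume (4) for all $V\ne I$ and prove it for $V=I$.

*Case $i<m$.* Here (4) says that $h(V)\in\Gamma[a]$ if $i\notin V$, and that $h(V)\in\Gamma[b]$ if $i\in V$. Let $T=I\setminus i$ and $v=\partial_Th$. By Lemma 2,
$$v(\emptyset)\in D_{\Omega\setminus i},\qquad v(\emptyset)^{-1}v(\{i\})\in D_\Omega.$$
All $h(V)$ with $V\subseteq T$ lie in $\Gamma[a]$, so $v(\emptyset)\in\Gamma[a]$. By (b), $v(\emptyset)\in\Gamma[b]$. By (a), $v(\{i\})\in\Gamma[b]$. Now (∗) with $U=\{i\}$ gives $h(I)\in\Gamma[b]$, as required.

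*Case $i=m$.* Here (4) says that $a\;\delta\;h(V)b$. Put $u(V)=h(\emptyset)^{-1}h(V)$. Since $I\ne\emptyset$, we have $u(V)\in\Gamma[b]$ for $V\ne I$, and
$$(\partial_Iu)(\emptyset)=(\partial_Ih)(\emptyset)\in D_\Omega\le\Gamma[b].$$
By (∗), $u(I)\in\Gamma[b]$. Hence $h(I)b\;\delta\;h(\emptyset)b\;\delta\;a$. ∎

## 3. Proofs of Theorems B and C

In a rack, $L_{ga}=gL_ag^{-1}$ for all $g\in\Gamma$. In particular, $\Gamma_a$ centralizes $L_a$.

**Proof of Theorem B.** Write $N=D_\Omega$.

(1) By symmetry, the groups $D_{\Omega\setminus i}$ with $i<m$ all equal one group $E$. By Lemma 1, $N\le E\cap\mathrm{Dis}_\alpha$ and $[E,\mathrm{Dis}_\alpha]\le N$.

The group $H(a)$ depends only on the $\alpha$-class of $a$. It also preserves that class, since $\mathrm{Dis}_\alpha$ and each $E_b$ with $b\,\alpha\,a$ do. Hence the sets $H(a)a$ are the classes of an equivalence $\delta\le\alpha$. As $gH(a)g^{-1}=H(ga)$, this equivalence is $\Gamma$-invariant.

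If $b\,\alpha\,a$, then $E_b$ centralizes $L_b$, and it centralizes $L_aL_b^{-1}$ modulo $N$. So $H(a)$ centralizes $L_a$ modulo $N$. Thus $a\;\delta\;a'$ implies $L_{a'}^{\pm1}\in NL_a^{\pm1}$, and hence $L_{a'}^{\pm1}(z)\;\delta\;L_a^{\pm1}(z)$ for all $z$. Therefore $\delta$ is a congruence.

It satisfies (a), since $N\le H(a)$. For (b), let $g\in E$, $ga\;\delta\;a$ and $a\,\alpha\,b$. As $H(a)\le E$, we get $g\in H(a)E_a=H(a)=H(b)$, so $gb\;\delta\;b$.

Conversely, suppose a congruence $\delta'$ satisfies (a) and (b). Then $N$ and all $E_b$ with $b\,\alpha\,a$ preserve the $\delta'$-class of $a$. So $\delta\le\delta'$, and $\delta$ is the commutator by Theorem A.

(2) The inequality is (a). Let $\kappa=\{(a,b):L_aN=L_bN\}$. This is a congruence, being the kernel of a homomorphism to the conjugation quandle of $\Gamma/N$. The relation $ga\;\kappa\;a$ says that $g$ commutes with $L_a$ modulo $N$. Hence $\kappa$ satisfies (a). It satisfies (b) because $[D_{\Omega\setminus i},D_{\{i\}}]\le N$. Therefore
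$$\mathcal O_N\le[\alpha_1,\dots,\alpha_m]\le\kappa.$$
Elements related by $\kappa$ induce the same translation of $Q/\mathcal O_N$. If that quotient is faithful, then $\kappa=\mathcal O_N$. ∎

**Proof of Theorem C.** Take $m=k+1$, all $\alpha_i=1_Q$, and $\delta=0_Q$. Since $[\gamma_iG,\gamma_jG]\le\gamma_{i+j}G$, we have $D_S=\gamma_{|S|}G$ for $S\ne\emptyset$. Condition (a) says $\gamma_{k+1}G=1$. Condition (b) says that an element of $\gamma_kG$ with a fixed point is trivial. This proves the first assertion.

In particular, if $G$ has class $c$, then $Q$ is $(c+1)$-supernilpotent. So $Q$ is supernilpotent exactly when $G$ is nilpotent, and then $s\in\{c,c+1\}$. The remaining equivalence is [BS, Theorem 1.2] for racks and [B1, Proposition 3.4] in the semimedial case. ∎

**Example.** The equivalence between supernilpotence of $Q$ and nilpotence of $G$ holds for all LT left quasigroups. With ordinary nilpotence of $Q$ it would fail there.

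Let $Q=S_3$, with parity map $\varepsilon:S_3\to\mathbb Z_2$, a transposition $\tau$ and a $3$-cycle $\rho$. Define $x*y=\tau^{\varepsilon(x)}\rho y$. Then
$$L_{x*y}=L_{x\backslash y}=L_xL_{z*z}^{-1}L_y\quad\text{for all }x,y,z,$$
so $Q$ is LT by induction on terms. Here $G\cong S_3$ acts regularly. The congruence $\pi=\ker\varepsilon$ has the abelian quotient $\mathbb Z_2$, so $\theta_1\le\pi$. Also $\mathrm{Dis}_\pi=1$, so $[\pi,1_Q]=0_Q$ by Theorem A. Thus $Q$ is nilpotent, but $G$ is not.

## 4. The nilpotence invariants

### Tools

If $Q$ is a rack and $N\trianglelefteq\Gamma$, then $\mathcal O_N$ is a congruence [BS, Lemma 2.6]. In a quandle, $\Gamma=G\langle L_a\rangle$ and $L_a$ fixes $a$, so $G$ and $\Gamma$ have the same orbits.

**Lemma 3.** *Let $Q$ be a rack and $N\trianglelefteq\Gamma$.*

1. $\mathrm{Dis}_{\mathcal O_N}=[N,\Gamma]$.
2. *If $G_a=G_b$ whenever $a\,\alpha\,b$, then $[\alpha,\beta]=\mathcal O_{[\mathrm{Dis}_\alpha,\mathrm{Dis}_\beta]}$ for all $\beta$.*
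3. $[\mathcal O_N,1_Q]\le\mathcal O_{[N,G]}$.

*Proof.* Part 1 follows from $L_{ha}L_a^{-1}=hL_ah^{-1}L_a^{-1}$. Part 2 is immediate from Theorem B. Part 3 follows from Theorem B, part 1, and the inclusion $G_{ha}=hG_ah^{-1}\le[N,G]G_a$ for $h\in N$. ∎

We use a standard fact: an automorphism acting as the $r$-th power map on $G/G'$ acts as the $r^j$-th power map on $\gamma_jG/\gamma_{j+1}G$.

**Lemma 4.** *Let $Q$ be a nilpotent involutory quandle with $|Q|>1$. Then $[\gamma_{2k}G,\Gamma]=\gamma_{2k+1}G$ for $k\ge1$. If moreover*
$$\theta_{k+1}=\mathcal O_{[\mathrm{Dis}_{\theta_k},G]}\quad\text{for all }k\ge0,\tag{5}$$
*then $n=\lfloor c/2\rfloor+1$.*

*Proof.* Fix a translation $t$. Then $\Gamma=G\langle t\rangle$, and $t$ inverts the generators $L_at$ of $G$. So $t$ acts trivially on $\gamma_{2k}G/\gamma_{2k+1}G$, which gives the first claim. Under (5), Lemma 3(1) and induction give $\theta_k=\mathcal O_{\gamma_{2k}G}$ for $k\ge1$. This is $0_Q$ exactly when $2k>c$. ∎

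**Lemma 5.** *For a product of two quandles, each of $n,c,s,\ell,d$ is the maximum of its values on the factors.*

*Proof.* The displacement group of the product is a subdirect product of those of the factors. This handles $c$ and $d$.

Projecting cubes to the factors gives
$$[\alpha_1\times\beta_1,\dots,\alpha_m\times\beta_m]\le[\alpha_1,\dots,\alpha_m]\times[\beta_1,\dots,\beta_m].$$
So $n,s,\ell$ are at most the respective maxima. Conversely, both factors embed in the product by idempotence, and the relation $C$ is preserved by restriction to a subalgebra. ∎

Our examples use Joyce's construction [J]. Suppose a group $\Gamma$ acts faithfully on a set $Q$, and $\lambda:Q\to\Gamma$ satisfies $\lambda(gx)=g\lambda(x)g^{-1}$ and $\lambda(x)x=x$. Then $x*y=\lambda(x)y$ defines a quandle with $L_x=\lambda(x)$. Given subgroups $H_i$ and elements $t_i\in Z(H_i)$, write
$$\mathcal Q(\Gamma;(t_1,H_1),\dots,(t_r,H_r))$$
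for the quandle on $\bigsqcup_i\Gamma/H_i$ with $\lambda(gH_i)=gt_ig^{-1}$. In all our examples the action is faithful and $\lambda(Q)$ generates $\Gamma$.

Let $F$ be the free group on $x,y$, and let $F^q$ be the subgroup generated by $q$-th powers. The group $P(c,q)=F/(\gamma_{c+1}F)F^q$ is finite. For $r$ coprime to $q$, it has an automorphism $x\mapsto x^r$, $y\mapsto y^r$. Its class is exactly $c$ in the following two cases.

* If $q=p>c+1$ is prime, it maps onto $\mathbb F_p^c\rtimes\langle J\rangle$, where $J$ is a unipotent Jordan block. That group is $2$-generated of class $c$. It has exponent $p$, because it embeds in the unitriangular group of degree $c+1$.
* If $q=2^c$, it maps onto the dihedral group of order $2^{c+1}$, which has class $c$.

### Four families

**The connected quandles $A_c$ and $B_c$, for $c\ge1$.** Let $P=P(c,p)$ with $p>c+1$ prime. Let $t$ be the automorphism above, with $r\not\equiv0,1\pmod p$. Put $\Gamma=P\rtimes\langle t\rangle$ and $Q=\mathcal Q(\Gamma;(t,\langle t\rangle))$.

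The group $G=[P,t]$ maps onto $P/P'$, so $G=P$ because $P$ is nilpotent. It acts regularly. Hence $Q$ is connected, $s=c$ by Theorem C, and (5) holds by Lemma 3(2).

For $r=-1$, call the quandle $A_c$. By Lemma 4, its triple $(n,c,s)$ is
$$A_c:\quad(\lfloor c/2\rfloor+1,\ c,\ c).$$

For $r$ a primitive root modulo $p$, call it $B_c$. Then $r^j\not\equiv1$ for $1\le j\le c$, so $[\gamma_jP,\Gamma]=\gamma_jP$. By (5) and Lemma 3(1), $\theta_k=\mathcal O_{\gamma_{k+1}P}$. Its triple is
$$B_c:\quad(c,\ c,\ c).$$

**The quandles $C_c$, for $c\ge1$.** Let $\Gamma$ be dihedral of order $2^{c+1}$, generated by involutions $u,v$. Put $\rho=uv$ and
$$C_c=\mathcal Q(\Gamma;(1,\{1\}),(u,\langle u\rangle),(v,\langle v\rangle)).$$
Then $G=\Gamma$ has class $c$. For $c\ge2$, the group $\gamma_cG\le\langle\rho\rangle$ is semiregular, so $s=c$. For $c=1$, the group $G$ is not semiregular, so $s=2$.

Let $a$ be the coset $\langle u\rangle$, and let $S_k$ be the stabilizer in $\Gamma$ of its $\theta_k$-class. By Theorem B, $S_{k+1}$ contains $\Gamma_b$ for every $b\;\theta_k\;a$. Hence $S_1=\Gamma$, and $S_{k+1}$ contains $gug^{-1}$ for every $g\in S_k$. Since $(\rho^ju\rho^{-j})u=\rho^{2j}$, induction gives $\rho^{2^{k-1}}\in S_k$.

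The element $\rho^{2^{c-1}}$ moves $a$, so $\theta_c\ne0$. With (1), this gives
$$C_c:\quad(c+1,\ c,\ \max(c,2)).$$

**The quandles $E_c$, for $c\ge2$.** Let $P=P(c,2^c)$, let $t$ be the automorphism inverting $x$ and $y$, and put $\Gamma=P\rtimes\langle t\rangle$. Choose $z\in\gamma_cP$ of order $2$. Since $t$ acts as $\pm1$ on $\gamma_cP$, the element $z$ is central in $\Gamma$. Define
$$E_c=\mathcal Q\big(\Gamma;(t,\langle t\rangle),(xt,\langle xt\rangle),(yt,\langle yt\rangle),(t,\langle t,z\rangle)\big).$$
This quandle is involutory. Its translations lie in $Pt$ and include $t,xt,yt$, so $G=P$.

The stabilizers in $P$ are trivial on the first three orbits and equal $\langle z\rangle$ on the fourth. Thus $\gamma_cP$ is not semiregular, and $s=c+1$. Since $z\in P'$, Theorem B gives $\theta_1=\mathcal O_{P'}$, which is (5) for $k=0$. For $k\ge1$, each $\theta_k$-class lies in one orbit, so Lemma 3(2) gives (5). By Lemma 4,
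$$E_c:\quad(\lfloor c/2\rfloor+1,\ c,\ c+1).$$

### Proof of Theorem D(1) and D(2)

The conditions $n=1$ and $s=1$ both mean $[1_Q,1_Q]=0_Q$. Together with (1) and Theorem C, this shows that only the triples listed in part 1 can occur.

The two-element quandle with $a*b=b$ realizes $(1,0,1)$, and $A_1$ realizes $(1,1,1)$. The only other listed triple with $c\le1$ is $(2,1,2)$, realized by $C_1$.

Now let $n,c\ge2$ and $n-1\le c\le2n-1$. Then $\lfloor c/2\rfloor+1\le n$. By Lemma 5, $A_c\times C_{n-1}$ realizes $(n,c,c)$, and $E_c\times C_{n-1}$ realizes $(n,c,c+1)$. This proves part 1.

If $Q$ is a connected nilpotent quandle, then $G$ is transitive, so $c\ge1$. Its central subgroup $\gamma_cG$ is therefore semiregular, and $s=c$. Since $\theta_0=\mathcal O_G$, Lemma 3(3) gives $\theta_k\le\mathcal O_{\gamma_{k+1}G}$, so $n\le c$. Conversely, if $n\le c\le2n-1$, the connected quandle $A_c\times B_n$ realizes $(n,c,c)$. This proves part 2. ∎

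For $c\ge2$, the quandle $C_c$ is $c$-supernilpotent but has nilpotence length $c+1$. This cannot happen in a Taylor algebra [M].

## 5. The solvability invariants

We construct finite quandles $U_d$ and $T_d$, for $d\ge0$, whose displacement groups have derived length $d$, and which satisfy
$$\ell(U_d)=\lfloor d/2\rfloor+1,\qquad \ell(T_d)=d+1.$$
By Lemma 5, $U_d\times T_{\ell-1}$ then realizes any pair $(\ell,d)$ allowed by (1), which proves Theorem D(3). For $U_0$ and $T_0$, take the two-element quandle. From now on let $d\ge1$.

### The quandles $U_d$

We use a tower of extraspecial groups, in the spirit of [GH]. We claim that for each $j\ge0$ there is a finite group $R$ of derived length $e=2j+1$, with an involution $t$, such that
$$R=R'\rtimes\langle t\rangle,\qquad [R^{(2k)},R]=R^{(2k+1)}\quad(k\ge0).\tag{6}$$
Here $R^{(i)}$ denotes the derived series. For $j=0$, take $R=\langle t\rangle$.

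Given $R$, put $A=R^{(e-1)}\ne1$ and choose a prime $p\nmid|R|$. Let $V=[\mathbb F_pR,A]$, a nonzero submodule of the regular module. By Maschke's theorem, $[V,A]=V$ and $[V^*,A]=V^*$. Let $E=V\times V^*\times\mathbb F_p$ be the Heisenberg group, with product
$$(v,\phi,z)(v',\phi',z')=(v+v',\ \phi+\phi',\ z+z'+\phi(v')).$$
The group $R$ acts on $E$ and fixes the central subgroup $E'\cong\mathbb F_p$ pointwise. Put $\tilde R=E\rtimes R$.

Since $[E,A]E'=E$, induction on $i$ gives $\tilde R^{(i)}=ER^{(i)}$ for $i\le e$. Then $\tilde R^{(e+1)}=E'$ is nontrivial and central. So $\tilde R$ has derived length $e+2$ and satisfies (6). This proves the claim.

Now choose $R$ with $e\ge d+1$, and put
$$\Gamma=R/R^{(d+1)},\qquad U_d=\mathcal Q(\Gamma;(t,\langle t\rangle)).$$
The conjugates of $t$ generate $\Gamma$, since the quotient by its normal closure is solvable and perfect. In particular, $\langle t\rangle$ is not normal, so the action is faithful.

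The displacement group lies in $\Gamma'$ and has cyclic quotient in $\Gamma$, so it equals $\Gamma'$. It acts regularly and has derived length $d$. Lemma 3(1), Lemma 3(2) and (6) give $\psi_k=\mathcal O_{\Gamma^{(2k)}}$ by induction. This is $0$ exactly when $2k\ge d+1$. Hence $\ell(U_d)=\lfloor d/2\rfloor+1$.

### The quandles $T_d$

Let $W_0=1$ and $W_{j+1}=W_j^4\rtimes\mathbb Z_4$, where $\mathbb Z_4$ shifts the coordinates. The group $W=W_d$ has derived length at most $d$. It acts faithfully and transitively on the set $X$ of leaves of the rooted $4$-ary tree of depth $d$.

Let $T_d=W\sqcup X$, where $W$ acts on itself by conjugation. Put $\lambda(w)=w$ for $w\in W$ and $\lambda(x)=1$ for $x\in X$. Then $G=\Gamma=W$.

Define $N_0=W$ and $N_{k+1}=\gamma_3N_k$. By Theorem B(2) and Lemma 3(1),
$$\mathrm{Dis}_{\psi_{k+1}}\ge[(\mathrm{Dis}_{\psi_k})',W].$$
Hence $N_k\le\mathrm{Dis}_{\psi_k}$ for all $k$.

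*Claim.* Let $v$ be a vertex of depth $k<d$. Then $N_k$ fixes $v$ and induces all of $W_{d-k}$ below $v$. If $k\ge1$, then $v$ has a sibling $v'$ such that the elements of $N_k$ fixing every leaf below $v'$ already induce $W_{d-k}$ below $v$.

The case $k=0$ is clear. For $k\ge1$, induction shows that $N_k$ induces $\gamma_3(W_{d-k}^4\rtimes\mathbb Z_4)$ below the parent of $v$. This group lies in $W_{d-k}^4$. Taking the commutator of $(g,1,1,1)$ twice with the shift shows that it contains $(g,g^{-2},g,1)$ and all its cyclic shifts, for every $g\in W_{d-k}$. Choose the shift that puts the first entry at $v$, and let $v'$ be the position of the last entry. This proves the claim.

We now show, for $1\le k\le d$, that $\psi_k$ relates any two leaves with a common ancestor of depth $k-1$. The point $1\in W\subseteq T_d$ has stabilizer $W$. So Theorem B gives $\psi_1=\mathcal O_W$, which settles $k=1$.

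Assume the assertion for some $k<d$. Let $a$ be a leaf, $v$ its ancestor of depth $k$, and $b$ a leaf below $v'$. Then $a\;\psi_k\;b$. By the claim, $(\mathrm{Dis}_{\psi_k})_b$ can move $a$ to any leaf below $v$. By Theorem B, all these leaves are $\psi_{k+1}$-related to $a$. This completes the induction.

Thus $\psi_d\ne0$ and $\ell(T_d)\ge d+1$. By (1), $\ell(T_d)=d+1$ and $W$ has derived length exactly $d$. This completes the proof of Theorem D. ∎

## 6. An application to Bruck loops

For loops, the supernilpotence class is at least the class of the multiplication group [SS]. Nilpotent Bruck loops of odd order are known to be supernilpotent [BS]. We determine their supernilpotence class. For commutative Moufang loops, the value $2n-1$ for the class of the multiplication group goes back to Bruck [Br].

**Corollary E.** *Let $B$ be a left Bruck loop of odd order, centrally nilpotent of class $n\ge1$. Then its supernilpotence class, and the nilpotence class of its left multiplication group, both equal $2n-1$.*

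*Proof.* The operation $a*b=a^2\cdot b^{-1}$ defines an involutory latin quandle $Q$ with the same polynomial operations as $B$ (see [St, Theorem 5.9] and [BS, §8.3]). Hence $B$ and $Q$ have the same congruences and the same commutators of all arities. Central nilpotence of loops agrees with nilpotence in the commutator sense, so $Q$ has nilpotence length $n$.

Write $\mu_a$ for the left translations of $B$. Then $L_aL_b^{-1}=\mu_{a^2}\mu_{b^2}^{-1}$. Squaring is bijective, so $G$ is the left multiplication group of $B$.

Quotients of a finite latin quandle are latin, hence faithful. Theorem B(2) therefore gives (5), and Lemma 4 gives $n=\lfloor c/2\rfloor+1$.

Since $Q$ is connected and $|Q|>1$, we have $c\ge1$. Suppose $c$ is even. By Lemma 4, $\gamma_cG$ is central in $\Gamma$, so $L_{ga}=L_a$ for all $g\in\gamma_cG$ and $a\in Q$. Faithfulness forces $\gamma_cG=1$, a contradiction. So $c$ is odd, and $c=2n-1$. Finally, $s=c$ by Theorem D(2). ∎
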